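\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}
\usepackage[margin=1.2in]{geometry}

\title{Which Symmetry-preserving Operations Preserve $k$-Connectivity?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newcommand{\sk}{\overline{O}}

\begin{document}
\maketitle

\section*{Abstract}
Van den Camp characterised the $c3$-lopsp-operations that preserve the 3-connectivity of all simple embedded graphs, and showed that the same condition fails for 2- and 4-connectivity. We solve the problem for every $k\geq2$ and for all lopsp-operations. One test graph $T$ decides the question on all orientable surfaces: an operation $O$ preserves $k$-connectivity if and only if $O(T)$ is $k$-connected and stays $(k-1)$-connected when the vertices at the face centres of $T$ are deleted. For $k=3,4,5$ one can take the tetrahedron, the octahedron and the icosahedron. For $k\geq 3$ the same test determines, for every $m\geq2$, whether $O$ turns all $k$-connected graphs into $m$-connected graphs, with Ambo at $(k,m)=(3,4)$ as the only exception. For $k\geq6$ we list the operations that preserve $k$-connectivity.

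\section{Introduction}

Classical constructions such as Dual, Truncation, Ambo and Snub replace every small patch of a polyhedron by the same pattern. Brinkmann, Goetschalckx and Schein \cite{BGS} gave them a common framework, that of local orientation-preserving symmetry-preserving operations, or \emph{lopsp-operations}. These operations act on graphs embedded in any orientable surface, and one would like to know what they do to connectivity.

For plane graphs, conditions under which 2- and 3-connectivity are preserved were given in \cite{BGS,GCV}. Brinkmann and Van den Camp \cite{BV} proved that the operations coming from 3-connected tilings, the \emph{$c3$-operations}, preserve polyhedrality in every genus. General embeddings behave differently: the dual of a highly connected graph can have a cut-vertex, even if that dual is simple \cite{BBZ}. The closest earlier result is due to Van den Camp \cite{VdC}. It states that a $c3$-operation preserves the 3-connectivity of all simple embedded graphs if and only if it is \emph{edge-preserving}, which means that its marked vertex $v_2$ is not both of type 0 and adjacent to $v_1$. The last section of \cite{VdC} gives edge-preserving operations that destroy 2- or 4-connectivity, and leaves the case $k\neq3$ open.

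We settle all values of $k$, without the $c3$ hypothesis. We also allow the required connectivity of the result to differ from that of the input. A \emph{$k$-test graph} is a simple $k$-connected embedded graph with a vertex of degree $k$ and a face of size three; for $k=3$ we require it to be the tetrahedron. The triangle, the octahedron and the icosahedron are test graphs for $k=2,4,5$. We write $F$ for the set of vertices of $O(G)$ that lie at the centres of the faces of $G$. For many operations $F$ is empty.

\begin{theorem*}
Let $k\geq3$ and $m\geq2$, or let $k=m=2$. Let $O$ be a lopsp-operation and $T$ a $k$-test graph. Unless $(k,m)=(3,4)$ and $O$ is Ambo up to loops and multiple edges, the following are equivalent:
\begin{enumerate}[(1)]
\item $O(G)$ is $m$-connected for every simple $k$-connected embedded graph $G$.
\item $O(T)$ is $m$-connected and $O(T)-F$ is $(m-1)$-connected.
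\end{enumerate}
\end{theorem*}

There is no exception when $m=k$. For $k=6$ the operations that pass the test are the Goldberg--Coxeter operations for triangulations with three of them left out, and for $k\geq7$ only the identity passes, again up to loops and multiple edges. The case $m>k$ shows that some operations raise connectivity on every surface.

\begin{corollary*}
If $G$ is a simple 3-connected embedded graph, then $\textit{Expand}(G)$ is 4-connected and $\textit{Snub}(G)$ is 5-connected.
\end{corollary*}

From \cite{VdC} we take the plan of treating separately the cuts that come from cuts of $G$ and the local cuts, and of excluding the latter by moving them to a fixed polyhedron. We do not use the results of that paper. The new difficulty is that a cut with three or more vertices can follow a cycle of $G$, so a small component need not have a planar neighbourhood. We also use the method of atoms of Mader \cite{Mader} and Watkins \cite{Watkins}, and a theorem of Xuong \cite{Xuong}.

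Section~\ref{sec:def} contains the definitions. The lemmas are proved in Section~\ref{sec:prep} and are combined in Section~\ref{sec:main}.

\section{Definitions}\label{sec:def}

\subsection*{Embedded graphs}

An \emph{embedded graph} $G$ is a connected graph with at least one edge, cellularly embedded in a closed oriented surface $\Sigma$. It may have loops and multiple edges unless it is called simple. A graph is \emph{$k$-connected} if it has more than $k$ vertices and no vertex-cut with fewer than $k$ vertices. Such a graph stays connected when fewer than $k$ vertices and edges in total are deleted. Throughout, $k\geq2$ and $m\geq2$ are integers, and $m=2$ if $k=2$.

In proofs we also use infinite plane graphs. In particular, $\{p,q\}$ is the regular tiling with faces of size $p$ and vertices of degree $q$. A \emph{ray} is a one-way infinite path.

For a set $A$ of vertices, $N(A)$ is the set of vertices outside $A$ with a neighbour in $A$, and $A^+$ is the subgraph formed by the edges with an end in $A$. A cycle of $A^+$ is \emph{basic} if at most one of its vertices is outside $A$. If $A$ is connected, then $A^+$ has a spanning tree in which the vertices of $N(A)$ are leaves. Hence the basic cycles generate the fundamental group of $A^+$.

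\subsection*{lopsp-operations}

\begin{definition}[\cite{BV}]
A \emph{lopsp-operation} is a 2-connected triangulation $O$ of the sphere $S$, possibly with multiple edges, whose vertices are properly coloured with \emph{types} $0,1,2$, and which has three distinct marked vertices $v_0,v_1,v_2$. Neither $v_0$ nor $v_2$ has type 1. Unmarked vertices of type 1 have degree four, and if $v_1$ has type 1 it has degree two.
\end{definition}

We work with the \emph{skeleton} $\sk$, the plane graph drawn by the edges between types 0 and 1. Its vertices are the vertices of type 0, and its faces correspond to the vertices of type 2. A vertex of type 1 is the midpoint of an edge of $\sk$, except that $v_1$, if it has type 1, is the free end of a \emph{half-edge}. We say accordingly that $v_i$ \emph{is a vertex} or \emph{is a face}, and we also regard $v_i$ as a point of $S$. Conversely, every connected plane graph marked in this way is the skeleton of a lopsp-operation, its barycentric subdivision.

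Applying $O$ to $G$ means cutting $S$ open along a path from $v_1$ through $v_0$ to $v_2$, and gluing one copy into $\Sigma$ for each side of each edge of $G$ (see \cite{BV}). This gives a covering $\pi:\Sigma\to S$, branched over the marked points, and $O(G)=\pi^{-1}(\sk)$. The preimages of $v_i$ are the \emph{$i$-points}. The 0-, 1- and 2-points correspond to the vertices $v$, edges $e$ and faces $f$ of $G$ and get the same names. The local degree of $\pi$ at these points is $\deg v$, $2$ and the size of $f$. Every unmarked point has $2|E_G|$ preimages.

On a sphere with three marked points, a simple arc between two of them is unique up to isotopy. So is a simple loop at one of them that separates the other two. We use the following consequences freely.
\begin{itemize}
\item An arc $v_0v_1$ lifts to a drawing of $G$, and an arc $v_1v_2$ lifts to a drawing of the dual $G^*$. An arc $v_0v_2$ lifts to arcs from vertices to faces, one for each angle of $G$.
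\item A separating loop at $v_0$ or $v_2$ lifts to two arcs parallel to each edge of $G$ or $G^*$, respectively. A separating loop at $v_1$ lifts to the medial graph $\textit{Ambo}(G)$.
\end{itemize}

Let $\Sigma^\circ$ be $\Sigma$ without the 2-points. It deformation retracts onto $G$. A closed curve in $\Sigma^\circ$ is \emph{essential} if it is not contractible in $\Sigma^\circ$. It is then homotopic to a closed non-backtracking walk of $G$, its \emph{reduced walk}. If $G$ is simple, this walk uses at least three vertices and three edges.

An operation is \emph{reduced} if all unmarked faces of $\sk$ have size at least three and $v_1$ is not a face of size one. Every operation \emph{reduces to} a reduced one: repeatedly delete an edge, other than the half-edge, of an unmarked face of size at most two, and replace a loop bounding the face $v_1$ by a half-edge. This changes only loops and edge multiplicities in $O(G)$, so it does not affect connectivity.

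\begin{definition}
An operation $O$ is \emph{admissible} if $v_2$ is a face, or if $\sk-v_2$ is non-empty and connected and its face containing $v_2$ contains neither $v_0$ nor $v_1$. In the first case put $O^-=O$. In the second case let $O^-$ be the operation with skeleton $\sk-v_2$.
\end{definition}

Thus $O^-(G)=O(G)-F$. If $O(G)-F$ is non-empty and connected for some simple 2-connected $G$, then $O$ is admissible. Indeed, the lifts of an arc from $v_2$ to $v_0$ or $v_1$ that avoids $\sk-v_2$ would cut $\Sigma$ into $|E_G|$ or $|V_G|$ regions, each containing a vertex of $O(G)-F$.

\begin{definition}
Let $\omega=e^{i\pi/3}$, let $L=\mathbb Z[\omega]$ be the triangular lattice with its unit edges, and let $\Lambda=(a+b\omega)L\neq0$. The \emph{Goldberg--Coxeter operation} $GC(a,b)$ has as its skeleton the quotient of $L$ by the group generated by the rotations of order six about the points of $\Lambda$. The points $v_0,v_1,v_2$ are the images of the rotation centres of orders $6,2,3$. The \emph{index} of the operation is $a^2+ab+b^2$.
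\end{definition}

This is the version that subdivides triangulations; the version used for fullerenes is its conjugate by Dual. Applied to $\{3,6\}$ it gives $L$. The 2-points are then the vertices of the Voronoi hexagons of $\Lambda$, and the 1-points are the midpoints of their sides. The operation $GC(1,0)$ is the identity.

\section{Preparatory results}\label{sec:prep}

We first introduce a number $\lambda$ that measures the local cuts of an operation, and show that a test graph detects it. The rest of the section shows that arbitrary embedded graphs produce no smaller cuts, apart from those caused by coinciding 2-points.

\subsection*{Local cuts}

\begin{definition}
Let $\lambda=\lambda(O)$ be the minimum of $|N(A)|$ over all finite non-empty sets $A$ of vertices of $O(\{p,q\})$, and over all infinite tilings $\{p,q\}$ with $p\geq3$ and $q\geq k$. A smallest set attaining this minimum is an \emph{atom}.
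\end{definition}

Let $A$ be a finite connected set of vertices of $O(G)$, where $G$ is an infinite plane graph. A 0- or 2-point $z$ is \emph{enclosed} by $A$ if $z\in A$ or $z$ lies strictly inside a cycle of $A^+$. That cycle can be chosen basic. We note:
\begin{equation}\label{eq:ray}
\parbox{0.85\textwidth}{If $z$ is enclosed, then every ray that starts at the vertex $z$, or on the face $z$, contains a vertex of $N(A)$ other than $z$.}
\end{equation}
The last vertex of the ray in $A^+$ is such a vertex.

\begin{lemma}\label{lem:disc}
If all enclosed 0-points have degree $q$ and all enclosed 2-points have size $p$, then there is a map $\varphi:A^+\to O(\{p,q\})$ that commutes with $\pi$ and satisfies $N(\varphi(A))\subseteq\varphi(N(A))$. If at most one point is enclosed, then $\{p,q\}$ may be replaced by any embedded graph with a vertex of the same degree, or a face of the same size, as that point.
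\end{lemma}
\begin{proof}
As $A$ is connected, each vertex of $N(A)$ occurs at most once on the outer face of $A^+$. Fill in the bounded faces of $A^+$, and thicken the result everywhere except at these vertices. This gives a closed disc $D$ whose interior contains $A$, and whose interior 0- and 2-points are the enclosed ones. After removal of the branch points, the fundamental group of the interior is generated by loops around those points. By hypothesis, and because all 1-points have local degree two, the projections of these loops lift to closed loops in the target. In the last case of the lemma we choose the base points next to the two corresponding points. So $\pi|_D$ lifts to a map $\varphi$ that is a local homeomorphism on the interior. In particular, for $a\in A$ every edge at $\varphi(a)$ is the image of an edge at $a$.
\end{proof}

\begin{lemma}\label{lem:curve}
Let $\lambda\geq4$, and consider a simple closed curve in $S$ that meets $\sk$ only in one vertex. If an open side of the curve contains neither $v_0$ nor both of $v_1,v_2$, then it contains no vertex.
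\end{lemma}
\begin{proof}
In $\{3,q\}$, a component of the preimage of that side covers it at most three times. The vertices in this component have at most three neighbours outside it.
\end{proof}

\begin{lemma}\label{lem:euler}
Let $k\geq3$ and let $O$ be reduced. If $\lambda\geq6$, then $O$ is a Goldberg--Coxeter operation. Moreover $\lambda\leq\max\{k,5\}$, and $\lambda\leq6$ unless $O$ is the identity.
\end{lemma}
\begin{proof}
Let $\lambda\geq6$. All faces of $O(\{3,6\})$ have size at least three. A vertex that is a 0-point has degree divisible by six. Any other vertex has the same degree as its counterparts in $O(\{3,q\})$, which is at least $\lambda$. Euler's formula on a torus quotient shows that all degrees are six and all faces are triangles. Hence $O(\{3,6\})$ is $L$. The deck transformations are automorphisms of $L$ and so act as isometries. Therefore $O$ is a Goldberg--Coxeter operation. A 0-point of $O(\{6,k\})$ then has degree $k$, so $\lambda\leq k$. If $O$ is not the identity, then $O(\{3,q\})$ also has vertices of degree six.
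\end{proof}

\begin{lemma}\label{lem:atom}
Let $A$ be an atom.
\begin{enumerate}[(a)]
\item $A$ is connected, and is equal to or disjoint from each of its images under deck transformations. It encloses at most one point $z$. If it does, then it is invariant under the rotations about $z$ and contains $z$ or a cycle around $z$.
\item Let $G$ have a vertex of degree $k$ and, if $A$ encloses a 2-point, a face of size three. Then $O(G)$ has a finite non-empty set $A'$ of vertices with $|N(A')|\leq\lambda$.
\item If moreover $G$ is finite, simple and $k$-connected and $O(G)$ is $m$-connected, then $\lambda\geq m$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Minimality implies that $A$ is connected. If $A$ meets an image $gA$, then
\[|N(A\cap gA)|+|N(A\cup gA)|\leq|N(A)|+|N(gA)|=2\lambda .\]
So $|N(A\cap gA)|=\lambda$, and $gA=A$. The stabiliser of $A$ is finite, and is therefore a group of rotations about one point. If it contains a non-trivial rotation about $z$, then $A$ contains $z$ or a cycle around $z$. Such a cycle meets all its rotations about $z$, so $A$ is invariant under all of them.

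Now let $z$ be enclosed, and let $\rho$ generate the rotations about $z$. It has order at least three. We claim that $\rho$ or $\rho^2$ stabilises $A$, which completes (a). Suppose that $A\cap\rho A=\emptyset$. Then $z\notin A$, so a basic cycle $C\subseteq A\cup\{x\}$ surrounds $z$. Neither of the discs bounded by $C$ and $\rho C$ contains the other, so the two cycles share at least two vertices. These can only be $x$ and $\rho x$. Hence $\rho x$ and $\rho^{-1}x$ lie in $A$, and $\rho^2A=A$.

(b) If no point is enclosed, apply Lemma~\ref{lem:disc}. Otherwise choose the disc $D$ in its proof invariant under $\rho$. Replace it by the $r$-fold cover of $D/\langle\rho\rangle$ branched at $z$, where $r=k$ for a 0-point and $r=3$ for a 2-point. As $r$ is at most the order of $\rho$, the number of neighbours does not increase. Map the new disc to the surface of $G$ as in Lemma~\ref{lem:disc}.

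(c) Suppose that $\lambda<m$. Then $A'\cup N(A')$ contains all vertices of $O(G)$, and so $|A'|\geq2$. By (a), $A'$ contains at most one vertex over a marked point, and at most $\max\{k,3\}$ copies of any vertex of $\sk$. Thus $\sk$ has an unmarked vertex, and at least $k(k+1)-\max\{k,3\}$ of its copies lie in $N(A')$. For $k\geq3$ this contradicts Lemma~\ref{lem:euler}, and for $k=2$ it contradicts $m=2$.
\end{proof}

\subsection*{Finding $G$ in $O(G)$}

In this subsection $O$ is admissible and $G$ is simple and $k$-connected.

\begin{lemma}\label{lem:ambo}
$\textit{Ambo}(G)$ is $\min\{k,4\}$-connected.
\end{lemma}
\begin{proof}
Let $X$ be a set of fewer than $\min\{k,4\}$ edges of $G$. Let $Z$ be the set of vertices incident with at least two edges of $X$, and let $X'$ consist of the edges of $X$ with no end in $Z$. Then $|Z|+|X'|\leq|X|$, so $G-Z-X'$ is connected. At each vertex outside $Z$, the edges not in $X$ form a connected subgraph of $\textit{Ambo}(G)$. So all edges outside $X$ with an end outside $Z$ lie in one component of $\textit{Ambo}(G)-X$. An edge outside $X$ with both ends in $Z$ would force $|X|\geq4$.
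\end{proof}

The cores defined next play the role of the vertex-shadows of \cite{VdC}.

\begin{definition}
For $i\in\{0,1\}$ the \emph{core} $K_i$ is the following subgraph of the skeleton of $O^-$. If $v_i$ is a vertex, it is that vertex. If $v_i$ is the end of the half-edge, it is the half-edge with its vertex. If $v_i$ is a face, it is the cycle in the boundary of that face that separates it from $v_2$, and its \emph{inside} is the side containing $v_i$.

The core $K_i$ is \emph{free} if $v_{1-i}$ lies neither on it nor inside it. An \emph{$i$-part} is a subgraph of the skeleton of $O^-$ that consists of a free core $K_i$ with trees attached and does not contain $v_{1-i}$.
\end{definition}

An $i$-part lies in a disc whose only marked point is $v_i$, and it contains or surrounds $v_i$. So its preimage has exactly one component for each $i$-point.

\begin{lemma}\label{lem:core}
At least one core is free. If $\lambda\geq4$ and $v_2$ is a vertex, then both are free. If $\lambda\geq4$ and $O$ is reduced and is not Ambo, then $K_0$ is free.
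\end{lemma}
\begin{proof}
If $K_0$ is not free, then $v_0$ is a face. If $K_1$ is not free either, then $v_1$ is a face too, and each core lies in the disc bounded by the other. The cores then coincide and have two different faces along their inner side, which is impossible.

Suppose that $K_i$ is a cycle and is not free. The face $v_i$ runs along the inner side of every edge of $K_i$. So there is a simple closed curve through $v_i$ that meets $\sk$ only in a vertex $x$ of $K_i$, such that $v_{1-i}$ equals $x$ or is separated from $v_2$. If $K_1$ is a half-edge at $v_0$, take instead a curve through $v_0$ around the half-edge. By Lemma~\ref{lem:curve} the side containing $v_2$ has no vertex, so $v_2$ is a face.

For $i=0$ that lemma applies to both sides, so $x$ is the only vertex of $\sk$. If $x\neq v_1$, its copies have at most three neighbours. If $x=v_1$ and $O$ is reduced, then $O$ is Ambo.
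\end{proof}

We divide the vertices of the skeleton of $O^-$ between a 0-part $M$ and a 1-part $N$, one of which may be empty.
\begin{itemize}
\item If $K_0$ is free and $v_1$ is not a vertex, then $M$ contains all vertices.
\item If $K_0$ is free and $v_1$ is a vertex, then $M$ spans the component containing $K_0$ after the deletion of $v_1$, and $N$ is a spanning tree of the other vertices.
\item If $K_0$ is not free, then $N$ contains all vertices.
\end{itemize}
Let $M_v$ and $N_e$ be the subgraphs of $O(G)$ induced by the lifts of $M$ and $N$ at the vertex $v$ and the edge $e$. We call them \emph{parts}.

Contract $M$ to $v_0$ and $N$ to $v_1$, each with the inside of its core. Every remaining edge becomes an arc, a loop or a half-edge between marked points, and the lifts of these were described in Section~\ref{sec:def}. So an edge between different parts joins $M_u$ to $M_v$ with $uv\in E_G$, or $M_v$ to $N_e$ with $v\in e$, or $N_e$ to $N_{e'}$ where $e$ and $e'$ form an angle. As $O^-(G)$ is connected, all adjacencies of the first kind occur if $N$ is empty, all of the third kind occur if $M$ is empty, and all of the second kind occur otherwise.

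For each vertex $v$ there are paths $R_{v,e}$, one for each edge $e=vu$, with the following properties. They start at the vertex $v$ or on the face $v$. They are disjoint except for $v$. The path $R_{v,e}$ runs in $M_v$ until it ends in $N_e\cup M_u$. To get them, lift one suitable path of the skeleton; if $M$ is empty they are single vertices.

\begin{lemma}\label{lem:tree}
Let $\lambda\geq m$, and let $A$ be a non-empty connected set of vertices of $O(G)$. If $A^+\subseteq\Sigma^\circ$ and no basic cycle is essential, then $|N(A)|\geq m$.
\end{lemma}
\begin{proof}
Suppose that $|N(A)|<m$. The graph $A^+$ lifts isomorphically to the universal cover of $\Sigma^\circ$, a plane in which $G$ becomes an infinite tree. There $R_{v,e}$ extends to a ray within the parts belonging to $e$ and to the subtree beyond $e$. By \eqref{eq:ray}, every enclosed 0-point $v$ satisfies $\deg v\leq|N(A)|$. So none is enclosed if $m\leq k$.

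If $m>k$, then $k\geq3$ and $|N(A)|\leq4$ by Lemma~\ref{lem:euler}. The rays that lead away from two enclosed 0-points $u$ and $v$ give $\deg u+\deg v-2\leq4$, so both have degree three. In all cases the enclosed 0-points have a common degree. Lemma~\ref{lem:disc} with $p=6$ now gives $\lambda\leq|N(A)|$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:three}
If $v_2$ is a face, $m\leq3$ and $\lambda\geq m$, then $O(G)$ is $m$-connected.
\end{lemma}
\begin{proof}
Here $m\leq k$, and there are more than $k$ non-empty parts. Suppose that $X$ is a cut with $|X|<m$. If $M$ is empty, then by Lemma~\ref{lem:ambo} the parts that miss $X$ lie in one component of $O(G)-X$. Otherwise the $k$-connectivity of $G$ gives the same conclusion, except possibly for a part $N_{uv}$ such that $X$ meets both $M_u$ and $M_v$. For any other component $A$, the graph $A^+$ therefore lies within two parts, or within $M_u\cup N_{uv}\cup M_v$. As $G$ is simple, it has no essential cycle. This contradicts Lemma~\ref{lem:tree}.
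\end{proof}

\subsection*{Operations in which $v_2$ is a vertex}

\begin{lemma}\label{lem:barrier}
Let $O$ be admissible, let $v_2$ be a vertex and let $G$ be simple. An essential curve $\gamma$ that meets $O(G)$ only in vertices contains at least three vertices, and at least six if $\lambda\geq4$.
\end{lemma}
\begin{proof}
Take an $i$-part adjacent to $v_2$. Together with an edge to $v_2$ and the inside of its core, it contains an arc from $v_i$ to $v_2$. The curve $\gamma$ meets the lifts of this arc at every vertex (if $i=0$) or edge (if $i=1$) of its reduced walk. Hence it meets at least three lifts of the part. One of $M$ and $N$ is adjacent to $v_2$, which gives the first bound.

Let $\lambda\geq4$, so that both cores are free. It suffices to find a 0-part and a 1-part that are disjoint and both adjacent to $v_2$. It also suffices to find a cycle through $v_2$ that separates $v_0$ from $v_1$. Such a cycle lifts to two paths parallel to each edge of $G^*$, and all these paths are disjoint in $\Sigma^\circ$.

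Suppose first that a vertex $x\neq v_2$ meets all paths from $v_2$ to $K_0\cup K_1$. Choose it so that the component $Y$ of $\sk-x$ containing $v_2$ is minimal. As $\sk-Y$ is connected and contains the cores, some arc $\alpha$ from $v_0$ to $v_1$ meets $Y^+$ at most in $x$. If $\alpha$ could be chosen without $x$ as an inner point, the lift of $Y$ to one triangle of $\{3,q\}$ would have at most three neighbours. So $x$ is an inner point, and edges of $Y^+$ reach it from both sides of $\alpha$. Split $x$ into two vertices accordingly. By the minimality of $Y$ and Menger's theorem, $v_2$ is joined to these two vertices by paths in $Y^+$ that share only $v_2$. They form a cycle that crosses $\alpha$ once, as required.

Otherwise there are two paths from $v_2$ to $K_0\cup K_1$ that share only $v_2$ and meet the cores only in their ends. If the cores are disjoint and the paths end on different cores, we have the two parts. In the remaining cases we may assume that both paths end on the same core $K_i$, after extending one of them along the other core if necessary. A core with two vertices is a cycle, so $K_i$ is a cycle and the paths avoid $v_0$ and $v_1$. The paths and $K_i$ divide $S$ into three regions. One is the inside of $K_i$. Another contains $v_{1-i}$, and its boundary is the required cycle.
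\end{proof}

\begin{lemma}\label{lem:vertex}
Let $O$ be admissible, let $v_2$ be a vertex and let $\lambda\geq m$. If $G$ is simple and $k$-connected and $O^-(G)$ is $(m-1)$-connected, then $O(G)$ is $m$-connected.
\end{lemma}
\begin{proof}
The graph $O(G)$ has more than $m$ vertices. Suppose that $X$ is a cut with $|X|<m$. If $X$ meets $F$, then $O(G)-F-X$ is non-empty and connected, so some component of $O(G)-X$ consists of 2-points. By admissibility distinct 2-points are not adjacent. That component is thus a single vertex $f$, and $N(\{f\})\subseteq X\setminus F$ is a cut. So we may assume that $X\cap F=\emptyset$.

Colour the edges of $O(G)$ red and blue so that each vertex outside $X$ sees only one colour, and both colours occur at such vertices. Choose the colouring with the fewest two-coloured angles. In each such angle draw an arc from the vertex to the centre of the face. These arcs form a non-empty graph with even degrees, so it contains a cycle $\gamma$. This cycle lies in $\Sigma^\circ$ and meets $O(G)$ only in $X$.

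We have $m\leq6$ by Lemma~\ref{lem:euler}, so $\gamma$ is not essential by Lemma~\ref{lem:barrier}. It therefore bounds a disc in $\Sigma^\circ$. By Lemma~\ref{lem:tree} there is no vertex in the interior of this disc. Swapping the colours of the edges in the disc now removes the two-coloured angles on $\gamma$ and creates no others. This contradicts the choice of the colouring.
\end{proof}

\subsection*{Operations in which $v_2$ is a face}

The remainder of this section proves the following lemma.

\begin{lemma}\label{lem:face}
Let $O$ be reduced, let $v_2$ be a face and let $\lambda\geq m$. If $(k,m)=(3,4)$, assume that $O$ is not Ambo. If $(k,m)=(3,5)$, assume that $O(\{3,3\})$ is 5-connected. Then $O(G)$ is $m$-connected for every simple $k$-connected embedded graph $G$.
\end{lemma}

Lemma~\ref{lem:three} covers $m\leq3$, so let $m\geq4$ and $k\geq3$. The identity has $\lambda\leq k$, and Ambo has $\lambda\leq4$ and is covered by Lemma~\ref{lem:ambo}. We exclude both. By Lemma~\ref{lem:euler} we have $m\leq6$, and $m\leq5$ if $m>k$. The skeleton has a vertex other than $v_0$, so $O(G)$ has at least $|E_G|>m$ vertices.

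\emph{Until the end of the section we assume that $X$ is a minimum cut of $O(G)$ and that $|X|<m$.} Then $|X|\geq3$ by Lemma~\ref{lem:three}, and $N(A)=X$ for every component $A$ of $O(G)-X$.

By Lemma~\ref{lem:core}, $K_0$ is free. Let $K_v$ be its lift in $M_v$. The part $N$ contains no vertex other than $v_1$. Otherwise a curve through $v_1$ would separate such a vertex from $M$ and $v_0$, against Lemma~\ref{lem:curve}. Furthermore:
\begin{equation}\label{eq:v0}
\parbox{0.85\textwidth}{If $v_0$ is a vertex, then no marked face of $\sk$ has an angle at $v_0$, and no face has two.}
\end{equation}
To see this, draw a loop at $v_0$ in such a face, around its marked point or from one angle to the other. If the loop separates $v_1$ from $v_2$, then $v_0$ is the only vertex by Lemma~\ref{lem:curve}, and $O$ is the identity. If not, one side contains edges but no vertex and no marked point, and $O$ is not reduced.

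After the contraction of $M$, the loops at $v_0$ that separate $v_1$ from $v_2$ are nested. Choose an arc from $v_1$ to $v_2$ that crosses each of them once and otherwise meets $\sk$ at most in $v_1$. It lifts to a drawing of $G^*$, whose open edges we call \emph{ports}. Cutting along the ports gives a disc for each vertex $v$, its \emph{tile}. The vertices in its interior are those of $M_v$. The tile has a rotation of order $\deg v$ that commutes with $\pi$, and all tiles have the same quotient. An essential curve meets at least three ports.

A vertex $v$ of $G$ is \emph{touched} if $M_v$ meets $X$.

\begin{lemma}\label{lem:small}
If $m\leq k$, then one component $B$ of $O(G)-X$ contains $M_v$ for all untouched $v$, and meets $K_v$ for all $v\notin X$.
\end{lemma}
\begin{proof}
The first statement holds because $X$ meets fewer than $k$ parts. The sets $R_{v,e}\cup N_e\cup M_u$ with $e=vu$ are connected and are disjoint except for $v$. So one of them misses $X$, and it lies in $B$.
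\end{proof}

\begin{lemma}\label{lem:pinched}
The point $v_1$ is not a vertex on the face $v_2$.
\end{lemma}
\begin{proof}
Suppose that it is. Then $O(G)$ meets each port only in its 1-point. So $M_v$ has $\deg v$ neighbours, which gives $m\leq\lambda\leq k$. The boundary of the face $v_2$ contains a cycle that separates this face from $v_0$. The cycle passes through $v_1$, as otherwise a curve through one of its vertices would cut off $v_1$, against Lemma~\ref{lem:curve}. It lifts to a cycle $Z_v$ in each tile, through all 1-points of that tile.

Let $A\neq B$ be a component of $O(G)-X$. By Lemma~\ref{lem:tree} it has an essential basic cycle. So $G$ has a cycle of length $\ell\geq3$ such that all but at most one of its 1-points lie in $A$. Let $v$ be a vertex of this cycle. Then $Z_v$ meets $A$, and $v$ is touched because $M_v$ is adjacent to $A$. At most $k-2$ other parts meet $X$, so some 1-point on $Z_v$ lies in $B$. Hence $Z_v$ contains two vertices of $X$.

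Only 1-points lie on two of the cycles $Z_v$, and $X$ contains at most $|X|-\ell$ of them. So $2\ell\leq2|X|-\ell$, which gives $|X|=5$ and $m=6$. Thus $O$ is a Goldberg--Coxeter operation. As $v_1$ is a vertex on the face $v_2$, it is $GC(2,0)$. But then $M_v=\{v\}$ misses $Z_v$, and the count improves to $2\ell\leq2(|X|-\ell)$. This is impossible.
\end{proof}

By Lemma~\ref{lem:pinched}, the first and last point of $O(G)$ on the port $uv$ lie on edges from $M_u$ to $M_v$. Also, distinct 1-points are not adjacent, and a face of $O(G)$ that is not a 2-point meets at most one port.

Two consecutive ports of the tile of $v$ end at a common 2-point $f$. The vertices of $M_v$ on the boundary walk of $f$ between these ports form a \emph{corner}. A corner is non-empty and connected. It is adjacent to the previous and the next corner along $f$.

\begin{definition}
For a vertex $x\neq v$ of $M_v$, the components of $M_v-x$ that miss $K_v$ are \emph{pieces} with \emph{root} $x$. Their union together with $x$ is denoted by $P_x$. If $v$ is a vertex and $M_v-v$ is disconnected, then the components of $M_v-v$ are pieces with root $v$.
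\end{definition}

The set $P_x$ consists of the vertices all of whose paths to $K_v$ in $M_v$ contain $x$. Two such sets are nested or disjoint.

\begin{lemma}\label{lem:piece}
Let $P$ be a piece or a set $P_x$ in the tile of $v$.
\begin{enumerate}[(a)]
\item $P$ is disjoint from its non-trivial rotations. In particular it has copies in all tiles, whatever their degrees.
\item If $P$ has edges to more than one port, then it has edges to exactly two. These ports are consecutive, and $P$ contains the corner between them. If an edge from $P$ reaches one of these ports, then every edge from $M_v$ that reaches it nearer to this corner also starts in $P$.
\item If some piece contains a corner, then every corner lies in a copy of that piece, and no set $P_x$ meets two corners.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\rho$ be a non-trivial rotation. A shortest path to $K_v$ from a vertex of $P_x\cap P_{\rho x}$ would contain $x$ and $\rho x$. These are distinct vertices at the same distance from $K_v$, so this is impossible. A piece with root $v$ that meets one of its rotations is invariant under it, and so contains a cycle around $v$. The other components of $M_v-v$ lie inside this cycle, and $v$ is a cut-vertex of $O(G)$, a contradiction.

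(b) Take an arc $\beta$ in $O(G)$ between two ports with its inner vertices in $P$. By (a) it meets its rotations at most in its ends. So the side $U$ of $\beta$ that does not contain $v$ is disjoint from its rotations, and has exactly one 2-point on its boundary. Neither $K_v$ nor the root of $P$, if $P$ is a piece, meets $U$. Every path from $U$ to $K_v$ meets $\beta$, so all vertices of $M_v$ in $U$ belong to $P$. With a third port, $P$ would contain two corners, against (a).

(c) The first statement follows from (a). A set $P_x$ that meets two of these copies is connected, and so contains both their roots. This contradicts (a), or the fact that $v\notin P_x$.
\end{proof}

For $m=6$ we choose $M$ as in the next lemma.

\begin{lemma}\label{lem:voronoi}
If $m=6$, then $M$ can be chosen so that $M_v$ contains the cycle of neighbours of $v$ and no piece contains a corner. Moreover, no set $P_x$ meets two corners.
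\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:euler} and~\ref{lem:pinched}, $O$ is a Goldberg--Coxeter operation of index at least seven. We work in $L$, where the 2-points are centres of triangles. Corners are single vertices, so the last statement follows from Lemma~\ref{lem:piece}(a).

Assign every vertex other than the 1-points to a nearest 0-point, equivariantly. The neighbours of a 0-point $v$ lie in its open Voronoi hexagon. Let $y$ be a vertex in the closed hexagon with $|y-v|\geq\sqrt3$. The rhombus with angles of $60^\circ$ at $v$ and $y$ has sides of length at least one, and lies in the open hexagon except for $y$. It contains a neighbour of $y$ that is closer to $v$. So the vertices assigned to $v$ induce a connected graph, and we can take it as $M_v$.

Suppose that a piece $P$ with root $x$ contains the corner at $f$ between the ports $vu$ and $vw$. Then $x\neq v$. Consider the edge from $P$ to the port $vu$ that is farthest from $f$, and the triangle beyond it. This triangle is not a 2-point, because $P$ contains only one corner. Its third vertex must be $x$, as there would otherwise be a farther edge from $P$ to the port. So $x$ has a neighbour $x_1$ in $M_u\cup N_{vu}$. Likewise it has a neighbour $x_2$ in $M_w\cup N_{vw}$.

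The hexagons of $u$, $v$ and $w$ lie in three sectors of $120^\circ$ at $f$, so $\angle x_1fx+\angle xfx_2\geq120^\circ$. As $x$ is not a vertex of the triangle $f$, we have $|x-f|\geq2/\sqrt3$. Each of the two angles is therefore at most $\arcsin(\sqrt3/2)=60^\circ$. Equality holds throughout, which makes $x_1$ and $x_2$ vertices of the triangle $f$ on the two sides of the sector of $v$. They are not 1-points, by Lemma~\ref{lem:pinched}. The rotation about $f$ that takes $u$ to $v$ takes $x_1\in M_u$ to $x_2\notin M_v$, a contradiction.
\end{proof}

\subsection*{The large component}

\begin{lemma}\label{lem:two}
If $|X|\leq4$ and $X$ contains two 0-points $u$ and $v$, then no other vertex of $G$ is touched.
\end{lemma}
\begin{proof}
By \eqref{eq:v0} the faces at $u$ are unmarked, and their boundaries without $u$ form a closed walk with no 0-points. This walk contains neighbours of $u$ from two components of $O(G)-X$. So it meets $X$ on both segments between them. If it met the same vertex $x$ on both, a closed curve through $u$, $x$ and two faces would pass between these neighbours. That curve meets at most two ports, so it bounds a disc, and $\{u,x\}$ would be a cut. Hence $u$ shares faces with two distinct vertices of $X$ that are not 0-points. So does $v$, and they are the same two vertices.

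Suppose that one of them, $x$, lies in $M_w$ with $w\neq u,v$. Join $x$ to $u$ and to $v$ through faces, and to $w$ in the lift of $M$. By \eqref{eq:v0}, the three projections can be drawn as internally disjoint arcs from $\pi(x)$ to $v_0$. One of the three regions between them contains neither $v_1$ nor $v_2$. The two arcs bounding it lift to arcs with the same ends, a contradiction.
\end{proof}

A vertex $v$ of $G$ is \emph{heavy} if $|X\cap M_v|\geq2$, \emph{split} if $X\cap M_v=\{v\}$, and \emph{regular} otherwise. If $v$ is split, then $M_v-v$ is disconnected. Otherwise it would contain a cycle around $v$ and hence all neighbours of $v$, against the minimality of $X$. If $v$ is regular and touched, write $X\cap M_v=\{x_v\}$. The \emph{body} of a regular vertex $v$ is the connected graph $M_v-P_{x_v}$, or $M_v$ if $v$ is untouched.

\begin{lemma}\label{lem:global}
All bodies lie in one component $B$ of $O(G)-X$.
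\end{lemma}
\begin{proof}
By Lemma~\ref{lem:small} we may assume that $m>k$, so $|X|\leq4$. Number the points of $O(G)$ on a port $1,\dots,n$, clockwise around the tile. The point $i$ has number $n+1-i$ in the adjacent tile. A vertex $x\neq v$ of $M_v$ \emph{blocks} a point if all edges from $M_v$ that reach the point start in $P_x$.

If every point of a port is blocked by some rotation of $x$, then $M_v$ is the union of the rotations of $P_x$. Indeed, the remaining vertices have only the rotations of $x$ as neighbours, and at a vertex of degree $k$ they would give $\lambda\leq k$. In this situation $v_0$ is a face, and the rotations of $x$ form the cycle $K_v$.

\emph{Claim 1. No vertex blocks a whole port.} Suppose that $x$ blocks the port $e$. Work in $\{6,k\}$, and let $x'$ be the image of $x$ under the half-turn about $e$. The set $(P_x-x)\cup N_e\cup(P_{x'}-x')$ has at most two neighbours, so it is empty. By the previous paragraph $x$ then has only three neighbours, a contradiction.

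Call an edge of $G$ \emph{bad} if its ends are regular and their bodies lie in different components. A vertex of $X$ \emph{affects} $e$ if it is the 1-point $e$, or if it is $x_v$ for a regular end $v$ and $P_{x_v}$ has an edge to the port $e$. Every point on the port of a bad edge $uv$ lies in $X$ or is blocked by $x_u$ or $x_v$. By Claim~1 and Lemma~\ref{lem:pinched}, at least two vertices affect each bad edge. By Lemma~\ref{lem:piece}, $x_v$ affects at most two edges.

\emph{Claim 2. If $x_s$ affects two bad edges whose 1-points are not in $X$, then $m=4$ and $v_0$ is a face.} Choose $y$ with $P_y\supseteq P_{x_s}$ maximal. By Lemma~\ref{lem:piece}, $y$ blocks the first $\sigma$ points of one of the two ports and the last $\tau$ points of the other, and $\sigma+\tau\leq n$. Let $su$ be the first of these ports. Its point $n$ is not blocked by $x_s$, so it is blocked by $x_u$. In the tile of $u$ this is the point 1. By maximality, $P_{x_u}$ lies in the copy of $P_y$ that blocks the first $\sigma$ points in that tile. Hence $2\sigma\geq n$, and likewise $2\tau\geq n$.

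So $\sigma=\tau=n/2$. It follows that the copies of $P_y$ contain all vertices and that $v_0$ is a face. It also follows that edges across ports only join copies at consecutive corners of a face. The three copies of $P_y-y$ around a triangle thus have at most three neighbours. Hence $P_y=\{y\}$, and $y$ has four neighbours. This proves the claim.

Now suppose that the bodies of $s$ and $t$ lie in different components. On each of three internally disjoint $s$--$t$ paths of $G$ choose an obstacle: a heavy vertex, a split vertex or a bad edge. If two vertices were split, there would be no third obstacle by Lemma~\ref{lem:two}. Charge to each obstacle the vertices of $X$ in its part, or those that affect it. This gives at least five charges, and at least six if no obstacle is a split vertex. Only $x_s$ and $x_t$ can be charged twice.

If $m=4$ and $v_0$ is a face, we get $|X|\geq6-2$, a contradiction. Otherwise, suppose that $x_s$ or $x_t$ is charged twice. By Claim~2 one of its two edges has its 1-point in $X$. That edge has three charges, because the far end of its port must be blocked from the other side. Finally, $x_s$ and $x_t$ are both charged twice only if all three obstacles are edges. So $|X|\geq5$ in every case, again a contradiction.
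\end{proof}

\subsection*{The other components}

Fix a component $A\neq B$ of $O(G)-X$. By Lemma~\ref{lem:tree} it has an essential basic cycle $C$, whose vertices lie in $A\cup\{x\}$ for some $x\in X$. Let $G_A$ be the subgraph of $G$ on the touched vertices whose edges are those with a port that meets $A^+$. If a port meets $A^+$, then both ends of its edge are touched or its 1-point is in $X$.

\begin{lemma}\label{lem:facial}
The graph $G_A$ has exactly one cycle, and this cycle bounds a face of $G$.
\end{lemma}
\begin{proof}
A \emph{passage} is an arc of $C$ through the interior of one tile between two different ports. For each vertex $v$ of the reduced walk of $C$, and each edge $e$ of that walk at $v$, some passage in the tile of $v$ ends at the port $e$. Passages contain vertices of $M_v$, so the reduced walk lies in $G_A$. Let $Z$ be a cycle formed by some of its edges. A corner at a vertex of $Z$ is \emph{aligned} if it lies between the two ports of $Z$. Each vertex has at most one aligned corner. By Lemmas~\ref{lem:piece} and~\ref{lem:global}:
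\begin{enumerate}[(i)]
\item If $v\in Z$ is regular, then $P_{x_v}$ contains an aligned corner.
\item If $v\in Z$ is not heavy and $x\notin M_v$, then each passage at $v$ runs through a piece contained in $A$. So the corner between its two ports lies in $A$.
\end{enumerate}
If $|X|\leq4$, then (ii) applies to some vertex, so some piece contains a corner. By Lemmas~\ref{lem:piece}(c) and~\ref{lem:voronoi}, we have in all cases:
\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item At a regular vertex at most one corner is not contained in $B$. If the vertex is on $Z$, this corner is the aligned one.
\end{enumerate}

\textbf{The case $|X|=5$.} Here $m=6$, and (ii) applies to no vertex by Lemma~\ref{lem:voronoi}. So $Z=G_A$ is a triangle $uvw$, where $M_u$ and $M_v$ each contain two vertices of $X$ and $x\in M_w$. No 0-point is in $X$, as its cycle of neighbours would contain two more vertices of $X$. Hence $w$ is regular, and $u\in B$ by Lemma~\ref{lem:small}.

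Take a passage $\beta$ at $u$. No single vertex separates it from $u$ in $M_u$, because no piece contains a corner. So both vertices of $X\cap M_u$ lie on the side of $\beta$ that contains $u$. All vertices of $M_u$ on the other side are then in $A$. That side cannot contain a whole port, so it gives an aligned corner in $A$. The same holds at $v$. By (iii), both corners are adjacent along their faces to the aligned corner of $w$. Thus $Z$ bounds a face.

\textbf{The case $|X|\leq4$.} At most one vertex is heavy, and by Lemma~\ref{lem:two} at most one is split. If four vertices are touched, then three are regular and have degree at most two in $G_A$. So $Z$ is the only cycle of $G_A$. If there is a heavy vertex, then $Z$ is a triangle, $X$ lies in its three parts, and $A^+$ meets only its three ports.

Write $Z=wu_1\cdots u_r$, where $r\geq2$. Choose $w$ heavy if possible, and otherwise split if possible. We may assume that $x\notin M_{u_1}$. By (ii), each $u_i$ with $x\notin M_{u_i}$ has an aligned corner in $A$. The adjacent corner of the same face at a neighbour $u_j$ is aligned too. This follows from (iii) if $u_j$ is regular. If $u_j$ is split, then $w$ is heavy; that corner lies in $A$, so both its ports belong to $Z$. Consequently one face $f$ of $G$ runs along $w,u_1,\dots,u_r,w$.

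Let $Q'$ and $Q''$ be the corners of $f$ at the beginning and the end of this walk. We must show that they are equal, so suppose not. A face traverses an edge at most once in each direction. Hence $Q'$ does not lie at the port $wu_r$, and $Q''$ does not lie at the port $wu_1$. As $Q'$ is adjacent to $A$ and is not aligned, $w$ is not regular.

\emph{Suppose that $w$ is split.} Then $Q'\subseteq A$, and all other vertices are regular. Both ports of a corner in $A$ lead to touched vertices, and by (iii) no port of $w$ lies between two such corners. At most three neighbours of $w$ are touched, so $Q'$ is the only corner of $w$ in $A$. In particular $Q''\not\subseteq A$, which forces $x\in M_{u_r}$. Now (ii) applies to $w$, and gives a corner in $A$ at the port $wu_r$. This is a contradiction.

\emph{Suppose that $w$ is heavy.} Then $r=2$ and $|X\cap M_w|=2$. Every corner of $w$ is adjacent to $B$. This is clear if one of its ports is not on $Z$. An aligned corner of $w$ differs from $Q'$, so it is adjacent to a corner of $u_1$ that is not aligned. That corner misses $X$ and is adjacent to the part of an untouched vertex, so it lies in $B$.

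Let $P'\supseteq Q'$ and $P''\supseteq Q''$ be copies of a piece as in Lemma~\ref{lem:piece}(c), and let $\beta$ be a passage at $w$. Neither piece has edges to both ports of $Z$, and no edge of $M_w$ joins them. So $\beta$ has an inner vertex outside $P'\cup P''$. The corner $Q'$ is adjacent to $A$ and to $B$, so it meets $X$.

If $x\notin M_{u_2}$, then $Q''$ meets $X$ as well. The connected graph $M_w-P'-P''$ then misses $X$ and contains a third corner. So it lies in $B$, although it meets $\beta$.

If $x\in M_{u_2}$, then all vertices of $\beta$ are in $A$. The connected graph $M_w-P'$ meets $\beta$ and contains the two corners at the port $wu_2$. These lie on opposite sides of $\beta$ and are adjacent to $B$. So $M_w-P'$ contains a vertex of $X$ on each side of $\beta$, and $|X\cap M_w|\geq3$. This is the final contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:face}]
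Let $Z$ be the facial cycle of Lemma~\ref{lem:facial}, and let $\ell$ be its length. Take the component of $G_A$ containing $Z$. Replace each other edge of $G$ at each of its vertices by a branch of the infinite $k$-regular tree. This gives a plane graph $\widehat G$ whose only cycle $Z$ bounds its only finite face. The graph $O(\widehat G)$ contains a copy of $A$ with the same neighbourhood $X$. If this copy encloses no 0-point, then Lemma~\ref{lem:disc} with $p=\ell$ and large $q$ gives $\lambda\leq|X|$, a contradiction. So let $v$ be an enclosed 0-point.

There are $\deg v$ rays in $\widehat G$ that start at $v$ and are otherwise disjoint. With the paths $R_{v,e}$ they give rays in $O(\widehat G)$, so $k\leq\deg v\leq|X|$ by \eqref{eq:ray}. Hence $m>k$ and $|X|\leq4$. The vertices of $Z$ are touched, so at most one vertex of $X$ lies outside their parts. Call an edge at $v$ \emph{outward} if it leads away from $Z$. In each of the following cases there is a ray that contradicts \eqref{eq:ray}.
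\begin{itemize}
\item If $v\notin Z$, use one of the rays through two outward edges.
\item If $v\in Z$ is regular, then $P_{x_v}$ has no edge to an outward port. As $A^+$ is connected, there is no vertex of $X$ on or beyond such a port. Use a ray that starts in the body of $v$.
\item If $v\in Z$ is split, let $vu$ be outward. At most one vertex of $X$ lies on or beyond its port, and $u$ is regular by Lemma~\ref{lem:two}. By Lemma~\ref{lem:pinched} and Claim~1 above, a path that avoids $X-v$ joins $v$ to the body of $u$. It continues through one of the outward edges at $u$.
\end{itemize}
So $v$ is a heavy vertex of $Z$. Then $\ell=3$, $|X|=4$, and $X$ lies in the three parts of $Z$. The corners of $v$ are disjoint by Lemma~\ref{lem:piece}. The rotations of a shortest path from $K_v$ to the union of the corners join $K_v$ to each corner, and they are disjoint except for $v$. All corners but one lie at an outward port. So \eqref{eq:ray} gives $\deg v-1\leq|X\cap M_v|=2$.

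Thus $\deg v=3$ and $(k,m)=(3,5)$, and $v$ is the only enclosed 0-point. Lemma~\ref{lem:disc} maps $A^+$ into the three tiles around one face of the tetrahedron. The image of $A$ has at most four neighbours, and they separate it from the fourth tile. This contradicts the 5-connectivity of $O(\{3,3\})$.
\end{proof}

\section{Main theorems}\label{sec:main}

To prove necessity we need a graph in which all 2-points coincide. By Xuong's theorem \cite{Xuong}, a connected graph has an orientable embedding with one face if it has a spanning tree such that every component formed by the remaining edges has an even number of edges.

Take a large complete graph and add a vertex of degree $k$. As the spanning tree take the star at a neighbour of the new vertex. The remaining edges form one component. If their number is odd, delete one of them from the complete graph. This gives a simple $k$-connected embedded graph $U_k$ with one face and a vertex of degree $k$.

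\begin{theorem}\label{thm:main}
Let $k\geq3$ and $m\geq2$, or let $k=m=2$. Let $T$ be a $k$-test graph and $O$ a lopsp-operation. If $(k,m)=(3,4)$, assume that $O$ does not reduce to Ambo. Then $O(G)$ is $m$-connected for every simple $k$-connected embedded graph $G$ if and only if $O(T)$ is $m$-connected and $O(T)-F$ is $(m-1)$-connected.
\end{theorem}
\begin{proof}
We may assume that $O$ is reduced. Both conditions imply that $O(T)$ is $m$-connected, so we assume this too. Then $\lambda(O)\geq m$ by Lemma~\ref{lem:atom}. If $v_2$ is a face, then $F$ is empty and the theorem follows from Lemma~\ref{lem:face}.

Let $v_2$ be a vertex. The first condition implies that $O(U_k)-F$ is $(m-1)$-connected, since $|F|=1$ there. So either condition implies that $O$ is admissible. For $m=2$ both conditions now hold, by Lemma~\ref{lem:vertex}.

Let $m\geq3$. If $\lambda(O^-)\geq m-1$, then Lemma~\ref{lem:face} applies to a reduction of $O^-$, with $m-1$ in place of $m$. To check this, note that $m\leq5$ when $k=3$. Note also that if $O^-$ reduces to Ambo, then $v_1$ is the only neighbour of $v_2$ and $m\leq\lambda(O)\leq3$. So $O^-(G)$ is $(m-1)$-connected for every $G$, and both conditions hold by Lemma~\ref{lem:vertex}. It remains to derive $\lambda(O^-)\geq m-1$ from either condition.

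For the second condition this is Lemma~\ref{lem:atom}, applied to $O^-$ and $T$. Assume the first, and let $A$ be an atom of $O^-$. If it encloses no 2-point, apply Lemma~\ref{lem:atom} to $O^-$ and $U_k$. Otherwise $A$ contains a cycle around a 2-point. Every other 2-point is separated from $A$ by a cycle in a disjoint image of $A$. In $O(\{p,q\})$, add to $A$ all vertices inside its cycle. The resulting set has at most $\lambda(O^-)$ neighbours, so $\lambda(O^-)\geq\lambda(O)\geq m$.
\end{proof}

The exception cannot be dropped. Ambo turns the tetrahedron into the 4-connected octahedron, but the three edges between the triangles of the prism form a 3-cut of its medial graph.

For a $c3$-operation, $O(\{3,3\})$ is always 3-connected. Comparing Theorem~\ref{thm:main} with the main theorem of \cite{VdC} shows that such an operation is edge-preserving exactly when $O(\{3,3\})-F$ is 2-connected. The second condition also explains the two examples at the end of \cite{VdC}. For the first of them $O(T)-F$ has no edges. For the second it is a subdivision of $T$, which is not 3-connected.

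\begin{corollary}
For every simple 3-connected embedded graph $G$, the graph $\textit{Expand}(G)$ is 4-connected and $\textit{Snub}(G)$ is 5-connected.
\end{corollary}
\begin{proof}
For both operations $F$ is empty. They turn the tetrahedron into the cuboctahedron and the icosahedron, which are 4- and 5-connected.
\end{proof}

\begin{theorem}\label{thm:six}
A lopsp-operation preserves the 6-connectivity of all simple embedded graphs if and only if it reduces to a Goldberg--Coxeter operation other than $GC(1,1)$, $GC(3,0)$ and $GC(2,2)$. For $k\geq7$ it preserves $k$-connectivity if and only if it reduces to the identity.
\end{theorem}
\begin{proof}
An operation that preserves $k$-connectivity has $\lambda\geq k$ by Lemma~\ref{lem:atom}. By Lemma~\ref{lem:euler} it remains to consider $k=6$ and a Goldberg--Coxeter operation $O$ of index $n$.

The neighbours of a finite connected set in $L$ contain a cycle around it. This cycle meets the six straight rays from any vertex of the set. So it has length at least six, with equality only if it is the hexagon around a vertex. Lemma~\ref{lem:atom}(b) with $G=\{3,6\}$ therefore gives $\lambda(O)\geq6$. If $3\nmid n$, then $v_2$ is a face and Lemma~\ref{lem:face} applies.

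If $3\mid n$, then $v_2$ is a vertex, and $n\in\{3,9,12\}$ or $n\geq21$. The three small indices belong to the three listed operations. For each of them some vertex of $L$ is adjacent to two 2-points, and a corresponding vertex of $O(U_6)$ has at most five neighbours.

Let $n\geq21$. The 2-points are at Euclidean distance at least $\sqrt7$ from each other, and hence at graph distance at least three. In particular $O$ is admissible. The hexagon around a vertex contains at most one 2-point, and a cycle of length $j\geq7$ contains at most $\lfloor j/3\rfloor$. So every finite non-empty set in $L-F$ has at least five neighbours in $L-F$. By Lemma~\ref{lem:atom}(b) we get $\lambda(O^-)\geq5$. Lemmas~\ref{lem:face} and~\ref{lem:vertex} complete the proof.
\end{proof}

Table~\ref{tab:summary} collects the answers for $m=k$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|l|}
\hline
$k$ & $O$ preserves $k$-connectivity if and only if\\
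\hline
2 & it passes the test on the triangle\\
3 & it passes the test on the tetrahedron\\
4 & it passes the test on the octahedron\\
5 & it passes the test on the icosahedron\\
6 & it reduces to a Goldberg--Coxeter operation of index other than $3$, $9$, $12$\\
$\geq7$ & it reduces to the identity\\
\hline
\end{tabular}
\caption{An operation passes the test on $T$ if $O(T)$ is $k$-connected and $O(T)-F$ is $(k-1)$-connected.}
\label{tab:summary}
\end{table}

\section{Conclusion and extensions}

Write $\kappa$ for vertex connectivity. For $k\geq3$, Theorem~\ref{thm:main} determines the least value of $\kappa(O(G))$ over all simple $k$-connected embedded graphs $G$. Apart from Ambo at $k=3$, it is
\[\min\{\kappa(O(T)),\ 1+\kappa(O(T)-F)\}\]
whenever this number is at least two. Otherwise some $O(G)$ is not 2-connected. So the worst case over all genera follows from two connectivity computations on one small graph.

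Some questions are not answered here. For $k=2$ we treated only preservation, and not the operations that raise connectivity. Our proofs use that $G$ is simple, and an example in \cite{VdC} shows that multigraphs behave differently. They also use the orientation, so they do not cover the operations that can be applied on non-orientable surfaces. Finally, \cite{VdC} proves that more operations preserve 3-connectivity when $G^*$ is simple. It would be interesting to have a test for general $k$ under that assumption.

\begin{thebibliography}{9}

\bibitem{BBZ} D.~Bokal, G.~Brinkmann and C.~T.~Zamfirescu, The connectivity of the dual, \emph{J. Graph Theory} 101 (2022), 182--209.

\bibitem{BGS} G.~Brinkmann, P.~Goetschalckx and S.~Schein, Comparing the constructions of Goldberg, Fuller, Caspar, Klug and Coxeter, and a general approach to local symmetry-preserving operations, \emph{Proc. R. Soc. A} 473 (2017), 20170267.

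\bibitem{BV} G.~Brinkmann and H.~Van den Camp, On local operations that preserve symmetries and on preserving polyhedrality of maps, \emph{Ars Math. Contemp.} 24 (2024), \#P2.01.

\bibitem{GCV} P.~Goetschalckx, K.~Coolsaet and N.~Van Cleemput, Local orientation-preserving symmetry preserving operations on polyhedra, arXiv:2004.05501 (2020).

\bibitem{Mader} W.~Mader, \"Uber den Zusammenhang symmetrischer Graphen, \emph{Arch. Math.} 21 (1970), 331--336.

\bibitem{VdC} H.~Van den Camp, The effect of symmetry-preserving operations on 3-connectivity, arXiv:2301.06913 (2023).

\bibitem{Watkins} M.~E.~Watkins, Connectivity of transitive graphs, \emph{J. Combin. Theory} 8 (1970), 23--29.

\bibitem{Xuong} N.~H.~Xuong, How to determine the maximum genus of a graph, \emph{J. Combin. Theory Ser. B} 26 (1979), 217--225.

\end{thebibliography}
\end{document}
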